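# Clique percolation inside the critical window and the second term of its threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In clique percolation, two $k$-cliques of $G(n,p)$ are adjacent when they share $k-1$ vertices. Derényi, Palla and Vicsek predicted that at the threshold $p_0=((k-1)n)^{-1/(k-1)}$ the largest component has order $n$ cliques. Bollobás and Riordan left open both this prediction and the critical window. We show that the prediction is true for $k=3$ and false for every $k\ge4$, where the correct order is $n^{2/(k-1)}\log n$. We also find the second term of the threshold for every $k$. For $k=3$ we identify the critical window, which is centred at $(2n)^{-1/2}+31/(32n)$, and the scaling limit of the component sizes inside it. The proofs rest on an exploration of the bipartite incidence graph of the cliques.

## 1 Background

This paper studies a percolation model built from the cliques of a random graph, near the point where a giant component appears. The model was introduced by Derényi, Palla and Vicsek [6] in connection with a widely used method for detecting overlapping communities [12].

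Fix $k\ge3$ and put $d=k-1$. In $G(n,p)$, call a clique on $d$ vertices a *face* and a clique on $d+1$ vertices a *cell*. Join each cell to the $d+1$ faces that it contains. A *component* is a connected component of this bipartite graph. For $k=3$, faces are edges and cells are triangles.

A face lies in about $np^d$ cells, and each of these offers $d$ further faces. This suggests the threshold
$$p_0=(dn)^{-1/d},$$
proposed in [6]; see also [11, 13, 14]. From simulations and a heuristic argument, the authors of [6] also predicted that at $p=p_0$ the largest component has order $n$ cells, for every $k\ge3$.

Bollobás and Riordan [2] proved that $p_0$ is the threshold to first order. For fixed $\delta>0$, the largest component has $O(\log n)$ cells when $p=(1-\delta)p_0$, and a positive fraction of all cells when $p=(1+\delta)p_0$. They left open the behaviour at $p_0$ and the critical window. They suggested that components inside the window should have order $\nu^{2/3}$ cells, where $\nu\asymp n^{k/2}$ is the expected number of cells, and that $p_0$ might lie outside the window. They also identified the obstacle: cells share edges, so the branching approximation has errors of both signs from its first steps. We know of no later rigorous result on these questions. Related work on higher-order connectivity [5, 7] concerns the giant component in other models.

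Our starting point is the method that Wang [15] used for critical random intersection graphs. That method explores the underlying bipartite graph rather than the clustered graph. It then replaces the increments by Poisson variables, compares the walk with one having i.i.d. steps, and reads local counts off the exploration as additive functionals. Here faces play the part of individuals and cells the part of communities.

Two changes are needed. Our bipartite graph has dependent edges, so we compute the conditional law of each step up to an error of order about $p^2$. The resulting corrections depend on the local geometry, so we average them and couple the two walks pathwise. This coupling takes the place of the change of measure used in [15], which goes back to [4].

Section 1.1 introduces the range of $p$, and Section 1.2 recalls the Erdős–Rényi case. The results are stated in Section 2 and proved in Section 3.

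### 1.1 The near-critical regime

Throughout, $k$ is fixed, $n\to\infty$, and
$$dnp^d=1+(\omega+o(1))\,p\quad\text{for some }\omega\in\mathbb R. \tag{W}$$
Equivalently, $p=p_0+(\omega/d+o(1))p_0^2$. The transition turns out to occur at $\omega=\gamma_d$, where
$$\gamma_d=\frac{(2d-1)^2}{2(d-1)^2}-\frac12-\frac{d-1}{4d}.$$
Thus $\gamma_2=31/8$, $\gamma_3=59/24$, and $\gamma_d>5/4$ for all $d\ge2$.

### 1.2 The Erdős–Rényi limit

Let $W$ be a standard Brownian motion and put $W^\lambda_t=W_t+\lambda t-t^2/2$. Let $\zeta^\lambda_1>\zeta_2^\lambda>\cdots>0$ be the lengths of the excursions of $W^\lambda$ above its running minimum. Aldous [1] showed that these are the limits of the rescaled component sizes of the critical Erdős–Rényi graph. We use his Lemma 7 and Proposition 15 in the following combined form.

**Aldous' criterion.** For each $n$, list the blocks of a random finite partition in size-biased order. Let $S^n$ be an integer walk started at $0$, with steps at least $-1$. Suppose that the gaps between its first hitting times of $0,-1,-2,\dots$ are the successive block sizes. If $a_n,b_n\to\infty$ and $b_n^{-1}S^n_{\lfloor a_nt\rfloor}\Rightarrow W^\lambda_t$ uniformly on compact sets, then the ranked block sizes divided by $a_n$ converge in distribution in $\ell^2$ to $(\zeta_i^\lambda)_{i\ge1}$.

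## 2 Main results

Rank the components by their numbers of cells. Let $L_i$ be the number of cells in the $i$-th component, and let $V_i$ be the number of vertices that it covers. We write whp for "with probability tending to 1".

**Theorem 2.1 (Scaling limit for triangle percolation).** *Let $k=3$, assume (W), and put $\lambda=2^{-5/3}(\omega-31/8)$. For each $j\ge1$,*
$$\Big(\frac{L_i}n,\frac{V_i}n\Big)_{i\le j}\ \Longrightarrow\ \Big(2^{-7/3}\zeta_i^\lambda,\ 1-\exp\big(-2^{-7/3}\zeta_i^\lambda\big)\Big)_{i\le j}.$$

**Theorem 2.2 (Second term of the threshold for larger cliques).** *Let $k\ge4$ and assume (W).*

1. *If $\omega<\gamma_d$, there are constants $0<c<C<\infty$ such that whp*
$$c\,n^{2/d}\log n\le L_1\le C\,n^{2/d}\log n.$$
2. *If $\omega>\gamma_d$, then whp $L_1\ge n^{2/d+\delta}$, where $\delta>0$ depends only on $k$.*

Taking $\omega=0$ decides the prediction of [6].

**Corollary 2.3 (The largest component at $p_0$).** *Let $p=p_0$. If $k=3$, then $L_1/n\Rightarrow2^{-7/3}\zeta_1^{\lambda}$ with $\lambda=-31\cdot2^{-14/3}$. If $k\ge4$, then whp $L_1$ has order $n^{2/(k-1)}\log n$, which is $o(n)$.*

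### 2.1 The graph exploration process

Fix $\varepsilon>0$, small in terms of $d$, and set
$$T=\lfloor p^{-2}n^\varepsilon\rfloor,\qquad D=\lceil n^{2\varepsilon}\rceil,\qquad r_n=\lceil p^{-6/5}\rceil.$$
Let $\chi=1$ if $d=2$ and $\chi=0$ otherwise. We write $\sigma+w$ and $\sigma-y$ for adding a vertex to a set and removing one from it.

The exploration starts from planted faces. A *seed* is a list of at most $r_n$ distinct $d$-sets of vertices with the following property: the union $H_0$ of the cliques on these sets has maximum degree at most $2d$ and contains no cell. We explore $G=G(n,p)\cup H_0$.

The algorithm maintains a graph $H\subseteq G$ of known edges and a set of *discovered* faces. A discovered face is *active* until it is *explored*. All distances are measured in the current graph $H$.

**Algorithm 2.4 (Exploration of faces and cells).** Initially $H=H_0$ and no face is discovered. Step $t\ge1$ has four stages.

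* **(a)** If no face is active, discover the first undiscovered face of the seed and call it a *root*. If there is none, stop. Let $\sigma=\sigma_t$ be the most recently discovered active face, with ties broken by a fixed rule.
* **(b)** Go through the vertices $w=1,\dots,n$. If $w$ is at distance at least $4$ from $\sigma$, *test* whether it is adjacent in $G$ to all of $\sigma$. If it is, add these $d$ edges to $H$ and say that $w$ is *grafted* on $\sigma$. Let $\xi_t$ be the number of grafts.
* **(c)** Let $B$ be the set of vertices now within distance $3$ of $\sigma$. *Query* each pair in $B$ that is neither in $H$ nor previously queried. Add it to $H$ if it is an edge of $G$.
* **(d)** Discover all faces of every cell of $H$ that has a face in common with a cell of $H$ containing $\sigma$. Mark $\sigma$ as explored.

As a safeguard, stage (b) is cut short when $\xi_t$ reaches $D$. The algorithm *aborts* after step $t$ if $\xi_t=D$ or if some vertex lies in more than $D$ cliques of $H$. In any case it stops after step $T$. Let $T^*$ be the number of steps performed.

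Let $\eta_t$ be the number of faces newly discovered in stage (d), and put
$$S_t=\sum_{s\le t}(\eta_s-1).$$
The number of active faces after step $t$ is $S_t$ plus the number of roots so far.

Unless stage (b) is cut short, every cell of $G$ containing $\sigma_t$ belongs to $H$ after step $t$. Also, every face discovered in stage (d) lies in the component of $\sigma_t$. So, in the absence of an abort, the $i$-th component is completed exactly when $S$ first hits $-i$.

Let $\hat\theta=-n\log(1-p^d)$. Given i.i.d. Poisson$(\hat\theta)$ variables $\hat\xi_t$, put $\hat S_t=\sum_{s\le t}(d\hat\xi_s-1)$. By (W), the steps of $\hat S$ have mean $(\omega+o(1))p$ and variance $d+o(1)$.

**Proposition 2.5 (Comparison with an i.i.d. walk).** *Assume (W). For all large $n$ and every seed, the exploration can be coupled with $(\hat\xi_t)$ so that the following hold with probability at least $1-n^{-2d}$. The algorithm does not abort, and*
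$$\max_{t\le T^*}\Big|S_t-\hat S_t+\gamma_d\,pt+4\chi\,\frac{pt^2}{n}\Big|\le p^{-2/3}.$$
*If the seed has $r_n$ members, then also $T^*=T$.*

**Proposition 2.6 (Counts of cells and vertices).** *Assume (W). Whp, every component of $G(n,p)$ with $F\le T$ faces has $F/d+O(p^{-3/2})$ cells. If $d=2$, it also covers $n(1-e^{-F/(2n)})+O(p^{-3/2})$ vertices.*

### 2.2 Discussion

**The three terms of $\gamma_d$.** The first term is a loss: a vertex that failed a test against a neighbouring face is less likely to pass the current test. The second is a gain from edges between a grafted vertex and a neighbouring active face. The third is a gain from edges between two vertices grafted on the same face. Short cycles shift the critical point in a similar way for bond percolation on Hamming graphs [8], where the edges are independent.

**The window for $k\ge4$.** We do not determine the width of the window for $k\ge4$, nor the true order of $L_1$ when $\omega>\gamma_d$. The Erdős–Rényi picture, with a window of relative width $\nu^{-1/3}$, cannot hold for all $k$. Indeed, the Kullback–Leibler divergence between $G(n,p)$ and $G(n,(1+\delta)p)$ is $O(\delta^2n^2p)$. For $\delta=O(\nu^{-1/3})$ this is $O(n^{2-k/3-1/(k-1)})$, which tends to $0$ when $k\ge6$.

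## 3 Proof of the main results

Section 3.1 outlines the argument and deduces the theorems from Propositions 2.5 and 2.6. Sections 3.2–3.6 prove the propositions. Assumption (W) is in force throughout.

### 3.1 A preview of the main proof

#### 3.1.1 Outline and notation

The proof of Proposition 2.5 has three steps.

**Step 1: Poisson approximation.** We couple $\xi_t\le\hat\xi_t$ and compute the conditional mean of the difference (Section 3.2). We then show that the known graph stays sparse (Section 3.3).

**Step 2: The faces not produced by grafts.** Apart from a negligible number, these come from two explicit local configurations (Section 3.4).

**Step 3: Averaging.** The corrections from Steps 1 and 2 are $p$ times local counts. We find the time averages of these counts using two quadratic potentials (Section 3.5).

**Notation.** We write $f=O^*(g)$ if $|f|\le n^{C\varepsilon}g$ for all large $n$, where $C$ depends only on $d$. Only finitely many such constants occur, and $\varepsilon$ is chosen small enough for all of them. We write *wop* for "with probability $1-O(n^{-A})$ for every $A$". Sums over steps run over performed steps only.

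Let $\mathcal G_t$ and $\mathcal G'_t$ be the information available at the end of stages (a) and (b) of step $t$. Let $H_t$ be the known graph after step $t$.

At the start of each performed step, all degrees are at most $D$, and stage (b) makes at most $D$ grafts. Hence, throughout the run, the following are $O^*(1)$: the degrees, the number of cliques at any vertex, and the sizes of balls of radius $10$. In particular, each step makes $O^*(1)$ queries.

#### 3.1.2 Proof of the theorems subject to Propositions 2.5 and 2.6

**Lemma 3.1.** *Choose $r_n$ independent uniform $d$-sets. Whp they form a seed. The total variation distance between $G(n,p)$ and its union with the cliques on these sets tends to $0$.*

*Proof.* For $d\ge3$ the sets are disjoint whp, because $r_n^2=o(n)$. For $d=2$ we have $r_n\asymp n^{3/5}$. First moment bounds then exclude repeated pairs, triangles and vertices of degree $5$.

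Let $Z$ be the number of faces of $G(n,p)$. Planting one uniform face gives the law with density $Z/\mathbb EZ$, and
$$\frac{\operatorname{Var}Z}{(\mathbb EZ)^2}=O\Big(\sum_{j=2}^dn^{-j}p^{-\binom j2}\Big)=O\Big(\frac1{n^2p}\Big).$$
So one planting moves the law by $O((n^2p)^{-1/2})$. Planting is a Markov kernel and so does not increase total variation distance. By the triangle inequality, $r_n$ plantings move the law by $O(p^{-17/10}/n)=o(1)$. ∎

*Proof of Theorem 2.1.* Use the random seed of Lemma 3.1. Given $G$, and given that the planted pairs are distinct, they form a uniform ordered sample without replacement from the edges of $G$. Extend this sample to a uniform ordering of all edges. The components are then found in an order that is size-biased by their numbers of edges.

Put $a_n=2^{-4/3}n$ and $b_n=2^{-1/6}\sqrt n$. Since $p\sim(2n)^{-1/2}$,
$$\frac{2a_n}{b_n^2}=1,\qquad \frac{pa_n}{b_n}\to2^{-5/3},\qquad\frac{4pa_n^2}{nb_n}\to\frac12,\qquad \frac T{a_n}\to\infty .$$
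Proposition 2.5 and Donsker's theorem give $b_n^{-1}S_{\lfloor a_nt\rfloor}\Rightarrow W_t^\lambda$. This convergence does not depend on how the walk is continued after time $T$.

By Aldous' criterion, the ranked edge counts divided by $n$ converge to $(2^{-4/3}\zeta_i^\lambda)_i$. By Lemma 3.1 the same holds in $G(n,p)$. In particular, whp every component has at most $T$ edges. Proposition 2.6 now converts edge counts into triangle and vertex counts, with a uniform error $o(n)$. ∎

*Proof of Theorem 2.2.* Here $\chi=0$. Put $R_t=\hat S_t-\gamma_dpt$, a walk with i.i.d. steps of mean $(\omega-\gamma_d+o(1))p$.

*Upper bound in (1).* Take a seed with one member $\sigma$. Then $G$ has the law of $G(n,p)$ conditioned on $\sigma$ being a face. Let $m=\lceil Kp^{-2}\log n\rceil$.

If the component of $\sigma$ has more than $m$ faces, then $S_m\ge0$. On the event of Proposition 2.5 this forces $R_m\ge-p^{-2/3}$. By the Poisson tail bound, the latter has probability at most $e^{-c'p^2m}$ for some $c'>0$ independent of $K$. This is at most $n^{-2d}$ when $K$ is large. A union bound over $\sigma$ shows that whp every component has at most $m$ faces, and Proposition 2.6 applies.

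*Lower bound in (1).* Use the random seed. Divide time into blocks of length $b=\lceil p^{-2}\rceil$. Call a block good if the increment of $R$ from the start of the block stays above $-1/p$ and ends above $3/p$.

The blocks are independent, and by Donsker's theorem each is good with probability bounded away from $0$. There are about $n^\varepsilon$ blocks. So for some $c''>0$ there is whp a run of at least $c''\log n$ good blocks.

After the first block of such a run, $R$ exceeds its value at the start of the run by at least $2/p$. By Proposition 2.5, $S$ has no new minimum during the remaining blocks. Hence one component has at least $(c''\log n-1)b$ faces. A component with $F>1$ faces has at least $F/(d+1)$ cells. Lemma 3.1 transfers the bound to $G(n,p)$.

*Proof of (2).* Use the random seed again. By Doob's inequality, whp $|R_t-\mathbb ER_t|\le\sqrt T\log n=o(pT)$ for all $t\le T$. So $S_t>0$ on $[T/2,T]$, and one component has at least $T/2$ faces. By Lemma 3.1, $\delta=\varepsilon/2$ works. ∎

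### 3.2 Poisson approximation

Exposing a component by tests and controlling the negative information with Harris' inequality is the approach of [2]. We need a sharper estimate. It comes from a ratio identity of the kind used by Boppana and Spencer [3].

For a family $\mathcal K$ of nonempty sets of pairs, let $\mathbb P_{\mathcal K}$ be the law of the binomial random graph conditioned to contain no member of $\mathcal K$.

**Lemma 3.2.** *Let $F$ be a set of pairs. Let $\mathcal K_F$ consist of the members of $\mathcal K$ that meet $F$, and let $\mathcal K'=\mathcal K\setminus\mathcal K_F$. Then $\mathbb P_{\mathcal K}(F\subseteq G)\le p^{|F|}$, and*
$$\mathbb P_{\mathcal K}(F\subseteq G)=p^{|F|}\,\frac{1-\mathbb P_{\mathcal K'}(\exists\,\Gamma\in\mathcal K_F:\Gamma\setminus F\subseteq G)}{1-\mathbb P_{\mathcal K'}(\exists\,\Gamma\in\mathcal K_F:\Gamma\subseteq G)}.$$

*Proof.* The bound is Harris' inequality [10]: increasing and decreasing events are negatively correlated under a product measure.

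On $\{F\subseteq G\}$, avoiding $\mathcal K$ means avoiding $\mathcal K'$ and all sets $\Gamma\setminus F$ with $\Gamma\in\mathcal K_F$. That event does not depend on the pairs in $F$. Divide the numerator and denominator of the conditional probability by the probability of avoiding $\mathcal K'$. ∎

At any moment of the exploration, the pairs outside $H$ have conditional law $\mathbb P_{\mathcal K}$, where $\mathcal K$ consists of:

* the singleton $\{e\}$, for each queried pair $e$ found absent;
* the set of pairs between $u$ and $\sigma'$ that are not in $H$, for each failed test of a vertex $u$ against a face $\sigma'$.

In particular, each test succeeds with conditional probability at most $p^d$. Each query succeeds with conditional probability at most $p$.

Every pair lies in $O^*(1)$ members of $\mathcal K$. Call a pair $e$ *blocked* if $\{e\}\in\mathcal K$. The ends of a queried pair are at distance at most $7$. If a failed test reduces to a single pair, its ends are at distance $2$. So the ends of any blocked pair are at distance at most $7$.

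If $e\notin H$ is not blocked, Lemma 3.2 with $F=\{e\}$ gives
$$\mathbb P_{\mathcal K}(e\in G)=p+O^*(p^2). \tag{3.1}$$
The same holds for every subfamily of $\mathcal K$.

We now define some $\mathcal G_t$-measurable quantities.

* $X_t$ is the set of vertices $x\notin\sigma_t$ with at least $d-1$ neighbours in $\sigma_t$ in $H_{t-1}$.
* $X^E_t$ is the set of $x\in X_t$ such that $\sigma_t+x$ contains an explored face, and $X^A_t=X_t\setminus X_t^E$.
* For a $(d-1)$-set $\rho$, $A_\rho$ and $E_\rho$ are the numbers of active and explored faces containing $\rho$. For $d=2$ we write $A_w$ and $E_w$.

Call a vertex $w$ *remote* if, when its turn comes in stage (b), it is at distance at least $10$ from $\sigma_t$.

**Lemma 3.3.** *The test of a remote vertex $w$ succeeds with conditional probability*
$$p^d\big(1-p|X_t^E|-2\chi pE_w+O^*(p^2)\big).$$

*Proof.* Let $F$ be the set of pairs between $w$ and $\sigma=\sigma_t$. None of them has been queried. So $\mathcal K_F$ comes from failed tests of two kinds:

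1. tests of $w$ against an explored face $\sigma'$ that meets $\sigma$;
2. tests of some $y\in\sigma$ against an explored face $\sigma'$ that contains $w$.

Since $w$ is remote, all such tests were made and failed, and each contributes a set $\Gamma$ of $d$ pairs. There are $O^*(1)$ of them. So the denominator in Lemma 3.2 is $1-O^*(p^2)$.

In the first kind, $\Gamma\setminus F$ is a single pair exactly when $\sigma'\setminus\sigma$ is a single vertex $x$. The pairs that arise are $wx$ with $x\in X_t^E$. In the second kind, $\Gamma\setminus F$ has $d-1$ elements. It is a single pair exactly when $d=2$, and then $2E_w$ further distinct pairs arise.

All these single pairs have their ends at distance at least $9$, so none is blocked. Every other set $\Gamma\setminus F$ has at least two elements. By (3.1), Harris' inequality and Bonferroni's inequality, the numerator is $1-p|X_t^E|-2\chi pE_w+O^*(p^2)$. ∎

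**The coupling.** Let $N_{t,w}$ be Poisson$(\hat\theta/n)$, so that $\mathbb P(N_{t,w}\ge1)=p^d$. Using extra randomness, generate $N_{t,w}$ when the turn of $w$ comes in step $t$. We can do this so that $N_{t,w}$ is independent of the past and a successful test implies $N_{t,w}\ge1$. If no test is made, or the algorithm has stopped, draw it independently.

Adding these variables to the filtration does not change the conditional law of $G$. The variables $\hat\xi_t=\sum_wN_{t,w}$ are i.i.d. Poisson$(\hat\theta)$. Moreover, $\hat\xi_t$ is independent of $\mathcal G_t$ and $\hat\xi_t\ge\xi_t$.

The event $\hat\xi_t\ge D$ has superpolynomially small probability. So the safeguard, and truncating $\hat\xi_t$ at $D$, have a negligible effect on all expectations below.

Only $O^*(1)$ vertices fail to be remote in a step. Also $\hat\theta=np^d+O(p^d)$ and $np^d=1/d+O(p)$. For $d=2$ we have $\sum_wE_w=2(t-1)$. Summing Lemma 3.3 over $w$ therefore gives
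$$\mathbb E[\hat\xi_t-\xi_t\mid\mathcal G_t]=\frac pd\Big(|X_t^E|+\frac{4\chi t}n\Big)+O^*(p^2)=O^*(p). \tag{3.2}$$
Consequently
$$\mathbb E[\xi_t\mid\mathcal G_t]=\frac1d+O^*(p),\qquad\mathbb E[\xi_t(\xi_t-1)\mid\mathcal G_t]=\frac1{d^2}+O^*(p). \tag{3.3}$$

### 3.3 Preliminary estimates

If $w$ is grafted on $\sigma$, call $\sigma+w$ a *graft cell*. Call the $d$ faces $\sigma-y+w$, for $y\in\sigma$, *graft faces*. They contain new edges, so they are newly discovered in that step. Call an edge of $H$ *exceptional* if it lies in $H_0$ or was found in stage (c).

Before the graft, $w$ is at distance at least $4$ from $\sigma$. Hence **a graft creates only cliques contained in $\sigma+w$**. Considering the last edge added to a clique, we obtain two facts.

* **(F1)** A face or cell of $H$ with no exceptional edge is a graft face or a graft cell.
* **(F2)** A cell of $H$ that is not a graft cell was created by an edge found in stage (c).

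**Lemma 3.4.** *The algorithm aborts with probability $O(n^{-3d})$.*

*Proof.* Wop $\hat\xi_t<D$ for all $t\le T$. Fix a vertex $v$, and let $c(v)$ be the number of cliques of $H$ that contain $v$. Initially $c(v)\le2^{2d}$. It can grow in three ways.

*(i) The vertex $v$ is grafted.* This adds $d$ faces at $v$ and fewer than $2^d$ cliques at $v$. It happens at most $\sum_{t\le T}N_{t,v}$ times. This Poisson variable has mean at most $(1+o(1))n^\varepsilon$, so wop it is at most $2n^\varepsilon$.

*(ii) A vertex is grafted on a face containing $v$.* This adds $d-1$ faces at $v$ and $2^{d-1}$ cliques at $v$. Fix $\theta'$ with $1/d<\theta'<1/(d-1)$. The variables $\hat\xi_t$, taken along the steps with $v\in\sigma_t$, are i.i.d. By Chernoff's bound, wop any $j$ consecutive ones have sum at most $\theta'j+n^\varepsilon$, for all $j$.

*(iii) An edge found in stage (c) creates a clique containing $v$.* This at most doubles $c(v)$. Indeed, deleting a fixed end of the edge other than $v$ maps the new cliques at $v$ injectively to old ones.

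When (iii) happens, $v$ is within distance $4$ of $\sigma_t$. Only $O^*(1)$ faces ever lie that close to $v$, and each is explored at most once. So at most $p^{-1/2}$ queries can lead to (iii). Each succeeds with conditional probability at most $p$. Hence (iii) happens $10d^2$ times or more with probability at most $p^{5d^2}=O(n^{-5d})$.

Suppose that none of these unlikely events occurs. The occurrences of (iii) divide the run into at most $10d^2$ periods. Consider a period that starts with $c(v)=c$. Suppose it contains stage (b) of $j$ steps with $v\in\sigma_t$, and $g$ grafts of kind (ii). These $j$ steps explore distinct faces at $v$, so
$$j\le c+(d-1)g+2dn^\varepsilon,\qquad g\le\theta'j+n^\varepsilon.$$
Since $(d-1)\theta'<1$, we get $g=O(c+n^\varepsilon)$. So the period ends with $c(v)=O(c+n^\varepsilon)$.

There are boundedly many periods. Hence $c(v)=O(n^\varepsilon)$ throughout, which is less than $D$ for large $n$. A union bound over $v$ completes the proof. ∎

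**Lemma 3.5.** *Wop, each of the following is $O^*(p^{-1})$:*

1. *the number of edges found in stage (c), and the number of cells of $H$ that are not graft cells;*
2. *$\sum_t(\hat\xi_t-\xi_t)$;*
3. *$\max_t|S_t|$, the number of roots, and the largest number of simultaneously active faces;*
4. *the number of discovered faces that are not graft faces.*

*Proof.* We use the martingale bounds of Appendix A. Each step finds $O^*(p)$ edges in stage (c) in conditional expectation, and $pT=O^*(p^{-1})$. Each edge lies in $O^*(1)$ cliques. With (F2), this gives (1). Statement (2) follows from (3.2).

A discovered face that is neither a root nor a graft face lies in a cell that is not a graft cell. So there are $O^*(p^{-1})$ such faces, and by (2) we have $S_t=\hat S_t+O^*(p^{-1})$. Also $\max_{t\le T}|\hat S_t|=O^*(pT+\sqrt T)=O^*(p^{-1})$ wop.

The number of roots is at most $1+\max_t|S_t|$, and the number of active faces is at most $1+2\max_t|S_t|$. This proves (3), and (4) follows. ∎

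### 3.4 The faces that are not graft faces

Call step $t$ *clean* if the following hold at the end of stage (b).

* **(C1)** No exceptional edge has an end within distance $4$ of $\sigma_t$.
* **(C2)** Every vertex grafted in this step was remote.
* **(C3)** If $d=2$, no vertex grafted in this step lay in an active face at the start of stage (b).

Cleanness is $\mathcal G'_t$-measurable.

Wop there are $O^*(p^{-6/5})$ exceptional edges, and each causes (C1) to fail at $O^*(1)$ steps. Given $\mathcal G_t$, condition (C2) fails with probability $O^*(p^d)$. Condition (C3) fails with probability at most $2p^2$ times the number of active faces. By Lemma 3.5 and Appendix A, wop
$$\#\{\text{steps that are not clean}\}=O^*(p^{-6/5}). \tag{3.4}$$

Let $\alpha_t$ and $\beta_t$ be the numbers of active and explored faces having exactly $d-1$ vertices in $\sigma_t$, at the end of stage (a). If $\sigma_t$ is a graft face, let $j_t$ be the number of other faces from the same graft that are still active. Otherwise put $j_t=0$.

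Call a pair *useful* in step $t$ if it joins two vertices grafted in this step, or joins such a vertex to $X_t^A$.

**Lemma 3.6.** *Suppose that step $t$ is clean.*

1. *We have $|X_t^A|=\alpha_t-j_t$ and $|X_t^E|=\beta_t+1-(d-j_t)$.*
2. *Each useful pair is queried in stage (c). Given $\mathcal G_t'$, it is an edge with probability $p+O^*(p^2)$.*
3. *Suppose that stage (c) finds exactly one edge $e$. If $e$ is not useful, it creates no cell. If $e$ is useful, then every face of every cell that it creates has been discovered by the end of the step. Among these faces, those containing $e$ number $\binom d2$ if both ends of $e$ are grafted, and $d-1$ otherwise. The rest are graft faces.*

*Proof.* Write $\sigma=\sigma_t$, and let $H'$ be the known graph at the end of stage (b).

(1) By (C1) and (F1), $\sigma$ is a graft face. Any cell of $H_{t-1}$ containing $\sigma$ is a graft cell. As $\sigma$ is not yet explored, such a cell must come from the graft that created $\sigma$. So there is exactly one such cell, say $\sigma+x_0$.

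Besides $\sigma$, this cell has $j_t$ active faces and $d-j_t\ge1$ explored faces. In particular $x_0\in X_t^E$.

Every other $x\in X_t$ has exactly $d-1$ neighbours in $\sigma$. Together with them it forms one face, which is a graft face by (F1) and so has been discovered. The vertex $x$ lies in $X_t^A$ or $X_t^E$ according as this face is active or explored. Both formulas follow.

(2) Let $e$ be useful, and let $w$ be its end that was grafted last. When $w$ was tested it was remote, while the other end was adjacent to $\sigma$. So $e\notin H'$, and $e$ has not been queried before. For the same reason, all common neighbours in $H'$ of the two ends lie in $\sigma$. Both ends lie in $B$, so $e$ is queried.

Suppose that a failed test against a face $\sigma'$ blocks $e$. Then $\sigma'$ consists of one end of $e$ and $d-1$ common neighbours of the two ends. If that end was grafted in this step, then $\sigma'$ is new and has never been used in a test. If that end is $x\in X_t^A$, then $\sigma'$ is an explored face inside $\sigma+x$, contrary to the definition of $X_t^A$. So $e$ is not blocked, and (3.1) applies.

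(3) Suppose that $e=xz$ creates a cell $\rho+x+z$. Then $\rho+x$ and $\rho+z$ are faces of $H'$ within distance $4$ of $\sigma$. By (C1) and (F1), both are graft faces.

If both came from earlier steps, consider the step that created the later one. In that step both $x$ and $z$ lay in $B$, so $e$ would have been queried already. Hence one of them, say $\rho+z$, equals $\sigma-y+w$ for a vertex $w$ grafted in step $t$. There are two cases.

*Case $z=w$.* Then $\rho=\sigma-y$, and $x\notin\sigma$ because $e\notin H'$. So $x$ was grafted in this step or lies in $X_t$. If $x\in X_t^E$, then $w$ would be adjacent in $G$ to all of an explored face inside $\sigma+x$. But $w$ is remote, so it failed its test against that face. Hence $e$ is useful.

*Case $z\ne w$.* Then $z\in\sigma$, $w\in\rho$ and $x\notin\sigma$. If $d\ge3$, then $x$ is a common neighbour of $w$ and a vertex of $\sigma$, which is impossible. If $d=2$, then $wx$ is a graft face from an earlier step, and by (C3) it is explored. Since $w$ is remote, $z$ failed its test against $wx$. This contradicts $e\in G$.

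Now let $e$ be useful. If $e=ww'$ with both ends grafted, the common neighbourhood of its ends is $\sigma$. So $e$ creates the cells $\sigma-y+w+w'$ for $y\in\sigma$, and $\binom d2$ faces that contain $e$.

If $e=wx$ with $x\in X_t^A$, the common neighbourhood is a $(d-1)$-subset $\rho$ of $\sigma$. So $e$ creates the single cell $\rho+w+x$, and $d-1$ faces that contain $e$.

In both cases each new cell has a face in common with $\sigma+w$, so stage (d) discovers all its faces. The faces not containing $e$ are graft faces, as seen above. ∎

Let $y_t$ be the total weight of the useful edges found in stage (c) of step $t$. An edge between two grafted vertices has weight $\binom d2$, and any other useful edge has weight $d-1$.

**Lemma 3.7.** *Wop, uniformly for $t\le T^*$,*
$$S_t=\sum_{s\le t}(d\xi_s-1)+p\sum_{s\le t}\Big(\frac{d-1}d|X_s^A|+\frac{d-1}{4d}\Big)+O^*(p^{-1/2}).$$

*Proof.* Call a step *special* if stage (c) finds at least two edges, or if it finds an edge and the step is not clean. Given $\mathcal G'_s$, a clean step is special with probability $O^*(p^2)$, and any other step with probability $O^*(p)$. By (3.4), wop there are $O^*(p^{-1/5})$ special steps.

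Each special step creates $O^*(1)$ cells and has $y_s=O^*(1)$. Consider the discovered faces that are neither roots nor graft faces. By (F2) and Lemma 3.6(3), they are counted exactly by the $y_s$ of the non-special steps, apart from faces of cells created in special steps. Therefore
$$S_t=\sum_{s\le t}(d\xi_s-1+y_s)+O^*(p^{-1/5}).$$

In every step, $0\le y_s=O^*(1)$ and $\mathbb E[y_s\mid\mathcal G_s']=O^*(p)$. In a clean step, Lemma 3.6(2) gives $\mathbb E[y_s\mid\mathcal G_s']=pz_s+O^*(p^2)$, where
$$z_s=(d-1)\,\xi_s|X_s^A|+\binom d2\binom{\xi_s}2.$$
By Appendix A and (3.4), $\sum_{s\le t} y_s=p\sum_{s\le t} z_s+O^*(p^{-1/2})$.

Finally, (3.3) gives
$$\mathbb E[z_s\mid\mathcal G_s]=\frac{d-1}d|X_s^A|+\frac{d-1}{4d}+O^*(p).$$
Replacing each $z_s$ by its conditional mean changes $p\sum z_s$ by $O^*(p\sqrt T)=O^*(1)$. ∎

### 3.5 Averages of the local counts

Put
$$\bar\alpha=\frac{d-1}2+\frac d{2(d-1)},\qquad\bar\beta=\frac{d(\bar\alpha+1)}{d-1}.$$

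**Lemma 3.8.** *Wop, uniformly for $t\le T^*$,*
$$\sum_{s\le t}j_s=\frac{d-1}2\,t+O^*(p^{-1}),\qquad\sum_{s\le t}\alpha_s=\bar\alpha t+O^*(p^{-1}),$$
$$\sum_{s\le t}\beta_s=\bar\beta t+\frac{2\chi t^2}n+O^*(p^{-1}).$$

*Proof.* As the $d$ faces of one graft are explored, $j_s$ takes the values $d-1,\dots,0$. By Lemma 3.5, only $O^*(p^{-1})$ explored faces are not graft faces or belong to a graft that still has an active face. This gives the first formula.

For the other two, consider the potentials
$$\Phi=\sum_\rho A_\rho^2,\qquad\Psi=\sum_\rho A_\rho E_\rho,$$
with sums over all $(d-1)$-sets. Each is at most $O^*(1)$ times the number of active faces. So both are $O^*(p^{-1})$ throughout.

The discovery of a face that is not a graft face changes each potential by $O^*(1)$. The total effect of such discoveries is therefore $O^*(p^{-1})$.

Let $\Delta\Phi_s$ and $\Delta\Psi_s$ be the changes caused by marking $\sigma_s$ as explored and discovering the graft faces of step $s$. They are $O^*(1)$, and their partial sums are $O^*(p^{-1})$ by the previous two paragraphs. The counts change as follows.

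* For each of the $d$ sets $\rho\subset\sigma_s$, the count $A_\rho$ increases by $\xi_s-1$ and $E_\rho$ increases by $1$. Beforehand, these sets satisfy $\sum A_\rho=\alpha_s+d$ and $\sum E_\rho=\beta_s$.
* For each grafted $w$, each of the $\binom d2$ sets $\rho=\sigma_s-y-y'+w$ has $A_\rho$ increased by $2$. If $d\ge3$, such a set contains a new edge, so beforehand $A_\rho=E_\rho=0$. If $d=2$, then $\rho=\{w\}$.

For $d=2$, the second item gives extra terms $4A_w$ in $\Delta\Phi_s$ and $2E_w$ in $\Delta\Psi_s$, for each grafted $w$. The first has total conditional mean at most $4p^2\sum_wA_w=O^*(p)$. By (3.2), the second has total conditional mean
$$2p^2\sum_wE_w+O^*(p)=\frac{2s}n+O^*(p).$$

Write $\mu=1-1/d$. By (3.3), $\xi_s-1$ has conditional mean $-\mu+O^*(p)$ and conditional second moment $1/d+\mu^2+O^*(p)$. Hence
$$\begin{aligned}
\mathbb E[\Delta\Phi_s\mid\mathcal G_s]&=-2\mu(\alpha_s+d)+1+d\mu^2+2(d-1)+O^*(p)\\
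&=-2\mu(\alpha_s-\bar\alpha)+O^*(p),\\
\mathbb E[\Delta\Psi_s\mid\mathcal G_s]&=(\alpha_s+d)-\mu\beta_s-d\mu+\frac{2\chi s}n+O^*(p)\\
&=\alpha_s+1-\mu\beta_s+\frac{2\chi s}n+O^*(p).
\end{aligned}$$

By Appendix A, the partial sums of these conditional means differ from those of $\Delta\Phi_s$ and $\Delta\Psi_s$ by $O^*(\sqrt T)$. So they too are $O^*(p^{-1})$. The first identity gives the formula for $\sum\alpha_s$. The second then gives the formula for $\sum\beta_s$, because $\mu=1/2$ when $\chi=1$. ∎

### 3.6 Proof of Propositions 2.5 and 2.6

*Proof of Proposition 2.5.* We work on the event that the algorithm does not abort and that all the wop estimates hold. By Lemma 3.4, it has probability at least $1-n^{-2d}$ for large $n$, uniformly in the seed.

Direct calculation gives
$$\bar\alpha-\frac{d-1}2=\frac d{2(d-1)},\qquad\bar\beta+1-d+\frac{d-1}2=\frac{(2d-1)^2}{2(d-1)^2}.$$
So Lemma 3.6(1), (3.4) and Lemma 3.8 yield
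$$\sum_{s\le t}|X_s^A|=\frac{d\,t}{2(d-1)}+O^*(p^{-6/5}),$$
$$\sum_{s\le t}|X_s^E|=\frac{(2d-1)^2}{2(d-1)^2}\,t+\frac{2\chi t^2}n+O^*(p^{-6/5}).$$

The variables $\hat\xi_s-\xi_s$ are nonnegative and $O^*(1)$, with conditional means $O^*(p)$. By Appendix A and (3.2),
$$\begin{aligned}
d\sum_{s\le t}(\hat\xi_s-\xi_s)&=p\sum_{s\le t}\Big(|X_s^E|+\frac{4\chi s}n\Big)+O^*(p^{-1/2})\\
&=\frac{(2d-1)^2}{2(d-1)^2}\,pt+\frac{4\chi pt^2}n+O^*(p^{-1/2}).
\end{aligned}$$
Substituting into Lemma 3.7 gives
$$S_t=\hat S_t-\Big(\frac{(2d-1)^2}{2(d-1)^2}-\frac12-\frac{d-1}{4d}\Big)pt-\frac{4\chi pt^2}n+O^*(p^{-1/2}).$$
For small $\varepsilon$, the error is at most $p^{-2/3}$.

Seed faces are not graft faces. By Lemma 3.5(4), only $O^*(p^{-1})$ of them are ever discovered, and this is less than $r_n$. So a seed with $r_n$ members is not exhausted, and $T^*=T$. ∎

*Proof of Proposition 2.6.* Take a seed with one member $\sigma$, and work on the same event. Suppose that the component of $\sigma$ has $F\le T$ faces. Then $T^*=F$, and all cells of the component belong to $H_F$. By Lemma 3.5, the component has
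$$d\sum_{s\le F}\xi_s+O^*(p^{-1})\ \text{ faces and }\ \sum_{s\le F}\xi_s+O^*(p^{-1})\ \text{ cells}.$$
This proves the first claim for this component.

Now let $d=2$. Every vertex covered by the component was grafted or lies in a face that is not a graft face. Let $U_t$ be the set of $w$ such that $N_{s,w}\ge1$ for some $s\le t$. Every grafted vertex lies in $U_F$, and at most $\sum_s(\hat\xi_s-\xi_s)$ members of $U_F$ were not grafted. So the component covers $|U_F|+O^*(p^{-1})$ vertices.

The variable $|U_t|$ is binomial with parameters $n$ and $1-e^{-\hat\theta t/n}$, where $\hat\theta=1/2+O(p)$. By Hoeffding's inequality, wop
$$|U_t|=n\big(1-e^{-t/(2n)}\big)+O^*(p^{-1})\quad\text{for all }t\le T.$$

For small $\varepsilon$, all these errors are at most $p^{-3/2}$. Thus, given that $\sigma$ is a face of $G(n,p)$, its component violates the proposition with probability $O(n^{-2d})$. A union bound over the at most $n^d$ choices of $\sigma$ completes the proof. ∎

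## A. A martingale inequality

Let $(Z_i)$ be adapted to a filtration $(\mathcal F_i)$, with $|Z_i|\le K$. Put
$$M_t=\sum_{i\le t}\big(Z_i-\mathbb E[Z_i\mid\mathcal F_{i-1}]\big).$$
Freedman's inequality [9] implies that for all $x,V>0$,
$$\mathbb P\Big(\max_t|M_t|\ge x,\ \sum_i\mathbb E[Z_i^2\mid\mathcal F_{i-1}]\le V\Big)\le2\exp\Big(-\frac{x^2}{2V+4Kx/3}\Big).$$
Taking $x=(K+\sqrt V)\log^2n$ gives the two forms used above. Both concern at most $T$ terms, with $K=O^*(1)$.

1. Wop, $\max_t|M_t|=O^*(\sqrt T)$.
2. Suppose that $Z_i\ge0$, and let $m\ge1$ be deterministic. Wop, if the conditional means sum to at most $m$, then $\max_t|M_t|=O^*(\sqrt m)$ and $\sum_iZ_i=O^*(m)$.

## References

[1] D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. *Ann. Probab.* 25 (1997), 812–854.

[2] B. Bollobás and O. Riordan. Clique percolation. *Random Structures Algorithms* 35 (2009), 294–322.

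[3] R. Boppana and J. Spencer. A useful elementary correlation inequality. *J. Combin. Theory Ser. A* 50 (1989), 305–307.

[4] G. Conchon-Kerjan and C. Goldschmidt. The stable graph: the metric space scaling limit of a critical random graph with i.i.d. power-law degrees. *Ann. Probab.* 51 (2023), 1–69.

[5] O. Cooley, M. Kang and C. Koch. The size of the giant high-order component in random hypergraphs. *Random Structures Algorithms* 53 (2018), 238–288.

[6] I. Derényi, G. Palla and T. Vicsek. Clique percolation in random networks. *Phys. Rev. Lett.* 94 (2005), 160202.

[7] S. Dhara and T. Kang. Giants through higher-order paths in random simplicial complexes. arXiv:2605.03151 (2026).

[8] L. Federico, R. van der Hofstad, F. den Hollander and T. Hulshof. Expansion of percolation critical points for Hamming graphs. *Combin. Probab. Comput.* 29 (2020), 68–100.

[9] D. A. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3 (1975), 100–118.

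[10] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56 (1960), 13–20.

[11] M. Li, Y. Deng and B.-H. Wang. Clique percolation in random graphs. *Phys. Rev. E* 92 (2015), 042116.

[12] G. Palla, I. Derényi, I. Farkas and T. Vicsek. Uncovering the overlapping community structure of complex networks in nature and society. *Nature* 435 (2005), 814–818.

[13] G. Palla, I. Derényi and T. Vicsek. The critical point of $k$-clique percolation in the Erdős–Rényi graph. *J. Stat. Phys.* 128 (2007), 219–227.

[14] B. Ráth and B. Tóth. Triangle percolation in mean field random graphs—with PDE. *J. Stat. Phys.* 131 (2008), 385–391.

[15] M. Wang. Large random intersection graphs inside the critical window and triangle counts. *Electron. J. Probab.* (2025). arXiv:2309.13694.
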